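# A one-page proof of Nagy's supersaturation theorem for $C_4$ and $K_{2,t}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy determined asymptotically the minimum number of copies of $C_4$, and of $K_{2,t}$, in a subgraph of $K_{n,n}$ with $(\sqrt k+o(1))n^{3/2}$ edges. We give a short proof. The construction is verified by counting the roots of one polynomial, and the same count lets us prescribe the number of edges exactly. The proof needs no quotient construction, no case analysis and no theorem on primes in arithmetic progressions.

## 1. Introduction

Let $F(n+n,m)$ be the minimum number of copies of a graph $F$ in a subgraph of $K_{n,n}$ with exactly $m$ edges. We prove the main asymptotic theorem of [9], which consists of Theorems 1.10 and 4.5 there. Numbering and comments refer to the arXiv version.

**Theorem (Nagy).** Fix integers $k\ge1$ and $t\ge3$. If $n\to\infty$ and $m=(\sqrt k+o(1))n^{3/2}$, then
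$$
\frac{C_4(n+n,m)}{n^2}\to\frac{k(k-1)}4
\qquad\text{and}\qquad
\frac{K_{2,t}(n+n,m)}{n^2}\to\binom kt .
$$

### Previous proofs

The lower bound is the double count of Kővári, Sós and Turán [5]. The work lies in the upper bound, which requires three things.

**(A) A dense graph with all codegrees at most $k$.** Nagy, building on Mörs [8], defines one using a primitive root and coset representatives. He finds its codegrees by solving systems of equations in three cases. The simplest alternative I know is to substitute Füredi's graph [2], whose proof is reproduced in [7], or its variant by Lazebnik and Mubayi [6]. Both are quotients by a multiplicative subgroup of order $k$. For Füredi's graph one checks that adjacency is well defined, proves that a linear system has full rank, and groups its $k^2$ solutions into $k$ orbits.

**(B) A passage to every $n$.** The usual argument uses the distribution of primes congruent to $1$ modulo $k$. Nagy cites a theorem of Huxley. The prime number theorem for arithmetic progressions would also suffice.

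**(C) A passage to every $m$.** The theorem allows $m$ to exceed the size of every graph with codegrees at most $k$, so edges must be added. They cannot be added arbitrarily: joining two vertices to the whole opposite side takes at most $2n$ edges and yields $\binom nt$ copies of $K_{2,t}$. This step is not written out in [9], and substituting Füredi's graph does not supply it.

### What is new

We use the two graphs
$$yb=(x+a)^k\qquad\text{and}\qquad yb=(x+a)^{2k}$$
on the same vertex set. The required graph is obtained by listing the edges of the first, then the remaining edges of the second, and stopping after $m$ edges. This gives two simplifications.

1. One three-line root count settles both (A) and (C). No system is solved, no orbits are counted, and no random edges are added.
2. For (B) we use fields of order $p^{\varphi(k)}$. Euler's theorem makes the congruence condition automatic for every prime $p>k$. Thus all $k$ need only the fact about primes already used in the classical case $k=1$.

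The proof uses basic facts about finite fields and one consequence of the ordinary prime number theorem:

> **(P)** The largest prime not exceeding $x$ is $(1-o(1))x$ as $x\to\infty$.

**Credit.** The first of our two graphs is the bipartite form of the Lazebnik–Mubayi graph [6] (see [3, Construction 3.16]), with each coset replaced by its $k$-th power. This way of writing it is modelled on the projective norm graphs of Alon, Rónyai and Szabó [1]. Taranchuk [11] uses an additive analogue when $k$ is a power of the characteristic. The linear form of convexity in Step 1 is standard; see, for example, [4]. I have not seen the two-exponent argument before. The choice of field is elementary and may be folklore, and it would also serve for the earlier constructions.

## 2. The proof

A *pair* means two distinct vertices on the same side of $K_{n,n}$, so there are $n(n-1)$ pairs. The *codegree* $c(u,v)$ of a pair is its number of common neighbours. For $t\ge2$ and $G\subseteq K_{n,n}$, put
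$$P_t(G)=\sum_{\text{pairs }\{u,v\}}\binom{c(u,v)}t .$$
This is the number of copies of $K_{2,t}$ if $t\ge3$, and twice the number of copies of $C_4$ if $t=2$. So we must show, for each fixed $t\ge2$, that the minimum of $P_t$ over $m$-edge graphs is $\binom kt n^2+o(n^2)$.

### Step 1. The lower bound

The increments $\binom{c+1}t-\binom ct=\binom c{t-1}$ are nondecreasing in $c$. Hence, for all integers $c\ge0$,
$$\binom ct\ge\binom kt+(c-k)\binom k{t-1}. \tag{1}$$
Counting two-edge paths and applying Cauchy–Schwarz to the $2n$ degrees gives
$$\sum_{\text{pairs}}c(u,v)=\sum_w\binom{d(w)}2\ge\frac{m^2}n-m. \tag{2}$$
Summing (1) over all pairs, we get
$$P_t(G)\ge n(n-1)\binom kt+\binom k{t-1}\Big(\frac{m^2}n-m-kn(n-1)\Big). \tag{3}$$
Since $m^2/n=(k+o(1))n^2$, the right side is $\binom ktn^2+o(n^2)$.

### Step 2. Two graphs

Let $n$ be large and let $\varphi$ be Euler's function. Take the largest prime $p$ with $p^{\varphi(k)}\le\sqrt{kn}$, and put $q=p^{\varphi(k)}$. By (P), $q\sim\sqrt{kn}$. Since $p>k$, Euler's theorem gives $k\mid q-1$. The nonzero $k$-th powers in $\mathbb F_q$ therefore form a multiplicative group $K$ of order $(q-1)/k$.

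The set $\mathbb F_q\times K$ has $N=q(q-1)/k$ elements, where $N\le n$ and $N\sim n$. Use it to label $N$ vertices on each side of $K_{n,n}$, and leave the other vertices isolated. For $i\in\{k,2k\}$, let $G_i$ join $(x,y)$ to $(a,b)$ on the opposite side when
$$yb=(x+a)^i .$$
This rule is symmetric in the two sides. The neighbourhood of $u=(x,y)$ in $G_i$ is
$$\Gamma_i(u)=\{(a,\,(x+a)^i/y):a\in\mathbb F_q,\ a\ne-x\},$$
which has $q-1$ elements.

**Lemma.** Let $u,v$ be labelled vertices on the same side, and let $i,j\in\{k,2k\}$. If $(u,i)\ne(v,j)$, then $|\Gamma_i(u)\cap\Gamma_j(v)|\le\max(i,j)$.

*Proof.* Write $u=(x,y)$ and $v=(x',y')$. A vertex $(a,b)$ of the intersection is determined by $a$, and $a$ is a root of
$$y'(T+x)^i-y(T+x')^j\in\mathbb F_q[T].$$
This polynomial has degree at most $\max(i,j)$. It is nonzero, because its two terms differ in leading coefficient, in root or in degree. ∎

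Put $H=G_k\cup G_{2k}$. The lemma has three immediate consequences.

- Codegrees in $G_k$ are at most $k$.
- Codegrees in $H$ are at most $k+2k+2k+2k=7k$.
- Labelled vertices have degree between $2(q-1)-2k$ and $2q$ in $H$ (take $u=v$).

### Step 3. The upper bound

We have $e(G_k)=N(q-1)\sim m$ and $e(H)\sim2m$, so $e(H)\ge m$ for large $n$. List the edges of $H$ with those of $G_k$ first, and let $G$ consist of the first $m$. The number of edges of $G$ outside $G_k$ is
$$s=\max\{0,\,m-e(G_k)\}=o(n^{3/2}).$$

A pair with codegree greater than $k$ in $G$ is joined by a two-edge path that uses one of these $s$ edges. Each edge lies in at most $4q$ two-edge paths, so there are at most $4qs$ such pairs. Each has codegree at most $7k$. Therefore
$$P_t(G)\le n^2\binom kt+4qs\binom{7k}t=\binom ktn^2+o(n^2).$$
Together with Step 1, this proves the theorem. ∎

## 3. Complements

Nothing in this section is needed for the proof above. For completeness, we derive the comparison with random graphs that accompanies the theorem in [9], and the other estimates for $C_4(n+n,m)$ in Theorems 1.9 and 3.1 there.

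### The random graph

Choose an $m$-edge subgraph of $K_{n,n}$ uniformly at random. Put $\rho=m/n^2$ and let $X$ count its 4-cycles. Any $j\le m$ given edges are all present with probability
$$\pi_j=\prod_{i=0}^{j-1}\frac{m-i}{n^2-i}\le\rho^j.$$
So, whenever $m\to\infty$,
$$\mathbb EX=\binom n2^2\pi_4\sim\frac{m^4}{4n^4}. \tag{4}$$

Now let $m\sim\sqrt k\,n^{3/2}$. Since $\pi_8\le\pi_4^2$, edge-disjoint cycles have nonpositive covariance. Any other two cycles share one, two or four edges, so
$$\operatorname{Var}X=O(n^6\rho^7+n^5\rho^6+n^4\rho^4)=O(n^{5/2}).$$
By Chebyshev's inequality, $X/n^2\to k^2/4$ in probability.

### The general estimates [9, Theorem 1.9]

Let $m=n(\sqrt n+\frac12)+\xi$ with $\xi\ge0$. Then
$$\frac{m^2}n-m-n(n-1)=2\sqrt n\,\xi+\frac{\xi^2}n+\frac{3n}4 .$$
Inequality (3) holds for every $m$. With $k=1$ and $t=2$ it gives
$$C_4(n+n,m)\ge\sqrt n\,\xi+\frac{3n}8 .$$
This contains the bound $\Omega(n)$ of part (i). It also contains the bound $(\frac12+o(1))\sqrt n\,\xi$ of part (ii), with $1$ in place of $\frac12$.

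By (2), the mean codegree is at least
$$\lambda=\frac{m^2/n-m}{n(n-1)},$$
where $\lambda\ge1$ and $\lambda\sim m^2/n^3$. The function $x(x-1)/2$ is convex, and is increasing for $x\ge1$. Hence
$$C_4(n+n,m)\ge\tfrac14n(n-1)\lambda(\lambda-1).$$
For $\xi=Cn^{3/2}$, the right side is $\big(\frac14C(C+2)(1+C)^2+o(1)\big)n^2$, which is part (iii). For $\xi/n^{3/2}\to\infty$ it matches (4), so $C_4(n+n,m)\sim\frac14(m/n)^4$, which is part (iv).

### The exact result [9, Theorem 3.1]

Let $q$ be any prime power, $n=q^2+q+1$ and $0\le s\le n$. In explicit form, Nagy's result is
$$C_4\big(n+n,\ n(q+1)+s\big)=(q+1)s .$$
The construction below is his. It is already short, and I claim no simplification of it.

Two instances of (1) are
$$\binom c2\ge c-1,\qquad \binom d2\ge\binom{q+1}2+(q+1)(d-q-1).$$
Apply the first to the codegrees and the second to the degrees. The identity in (2) then gives $P_2(G)\ge2(q+1)s$. Equality holds if all codegrees lie in $\{1,2\}$ and all degrees lie in $\{q+1,q+2\}$.

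By Singer's theorem [10], there is a set $D\subset\mathbb Z_n$ of size $q+1$ in which every nonzero residue occurs exactly once as a difference. Since $n$ is odd and $|D+D|\le\binom{q+2}2<n$, some $g$ satisfies $2g\notin D+D$. In particular $g\notin D$.

Between two copies of $\mathbb Z_n$, take all edges $(u,u+d)$ with $d\in D$, and any $s$ of the edges $(u,u+g)$. The degrees are $q+1$ or $q+2$, and every codegree is at least $1$. A codegree of $3$ or more would force $g-d=d'-g$ for some $d,d'\in D$, contrary to the choice of $g$. So this graph attains equality.
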